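\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\tD}{\widetilde D}
\newcommand{\tg}{\widetilde g}
\newcommand{\bk}{\bar k}
\newcommand{\bl}{\bar l}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\ba}{\bar a}
\newcommand{\bz}{\bar z}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
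\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Pluriclosed flow as a gradient flow]{A short proof that pluriclosed flow is a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets and Tian proved that pluriclosed flow is, up to diffeomorphisms, the
gradient flow of the lowest eigenvalue of a Schr\"odinger operator. We give a
short, self-contained proof which makes no use of the curvature of the Bismut
connection. The evolution of the metric is Bochner's formula applied to
holomorphic functions, and the evolution of the torsion is the divergence of a
bracket of Hamiltonian vector fields. The same formulas lead to short proofs of
their two regularity theorems.
\end{abstract}


\maketitle

\section{Introduction}

Fix a compact connected complex manifold $(M^{2n},J)$. A Hermitian metric $g$,
with K\"ahler form $\gw = g(J\cdot,\cdot) = \I\, g_{k\bl}\,dz^k\wedge d\bz^l$, is
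called \emph{pluriclosed} when $\del\delb\gw=0$. In \cite{ST1} Streets and Tian
proposed to deform such metrics by
\begin{align}\label{PCF}
\dt\gw = \del\del^*\gw + \delb\delb^*\gw + \I\,\del\delb\log\det g,
\end{align}
and proved short time existence. The right hand side is $\del\delb$-closed, so
the metric stays pluriclosed, and all solutions below are understood to be
pluriclosed. Our constants are chosen so that K\"ahler solutions satisfy
$\del_t g=-\Rc$, in agreement with \cite[\S 6]{ST2}.

Write $D$ for the Levi-Civita connection. The \emph{Bismut connection} $\N$ and
its torsion $T$ are given by
\begin{align*}
\IP{\N_XY,Z} = \IP{D_XY,Z} + \tfrac12 T(X,Y,Z), \qquad
T = d\gw(J\cdot,J\cdot,J\cdot) = \I\,(\del-\delb)\gw,
\end{align*}
and $\gw$ is pluriclosed exactly when $dT=0$. For any Riemannian metric $g$ and
closed three-form $T$ put
\begin{align*}
\mathcal F(g,T,f) = \int_M \left(R - \tfrac1{12}|T|^2 + |\N f|^2\right)e^{-f}dV,
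\qquad
\lambda(g,T) = \inf_{\int_M e^{-f}dV=1}\mathcal F(g,T,f),
\end{align*}
where norms are summed over all indices. The infimum is attained by a unique
function, which we call $f$. Let $\mathcal M$ be the space of pairs $(g,T)$
modulo the group $\Diff_+(M)$ of orientation preserving diffeomorphisms.
Gradients are taken in the sense of \cite{OSW}, which is the sense used in
\cite{ST2}: the form $T$ varies in its cohomology class, and a variation
$(h,d\beta)$ has squared length
\begin{align}\label{metric}
\int_M\left(|h|^2+|\beta|^2\right)e^{-f}dV,
\end{align}
with $\beta$ the primitive which makes this smallest. Our main purpose is to give
a simple proof of the following theorem. In it, $V$ is the vector field dual to
the Lee form $\theta$, which is defined by $d^*\gw=\theta\circ J$.

\begin{thm}[{\cite[Theorem 1.1]{ST2}}]\label{main}
If $\gw(t)$ solves \eqref{PCF}, then $(g(t),T(t))$ solves the gradient flow of
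$\lambda$ on $\mathcal M$. More precisely, if $\psi_t$ is the isotopy generated
by $\frac12(V-\N f)$, then
\begin{align*}
\dt\,\psi_t^*(g,T) = (\grad\lambda)\left(\psi_t^*(g,T)\right).
\end{align*}
\end{thm}

The proofs known to us all pass through the curvature of $\N$. One first
rewrites \eqref{PCF} in terms of the Ricci form $P$ of $\N$, using \cite{AI}.
One then converts $P$ into the nonsymmetric Ricci tensor of $\N$ by the
identities of Ivanov and Papadopoulos \cite[\S 3]{IP}, which rest on the Bianchi
identity with torsion (see also \cite{IS}). Finally one converts that tensor into
Riemannian quantities. The most economical account we know, that of
Garcia-Fernandez and Streets \cite{GS}, is built on the same identities
\cite[Proposition 8.10]{GS}.

We omit all three conversions and work with \eqref{PCF} itself. The starting
point is that the twisted divergence $\dv X-\theta(X)$ vanishes on every
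Hamiltonian vector field $J\N u$. This has two consequences.
\begin{enumerate}
\item Holomorphic functions are harmonic for $\Delta-V$. Bochner's formula for
the coordinate functions then gives the evolution of $g$.
\item The torsion measures the failure of the bracket of two Hamiltonian fields
to be Hamiltonian. The twisted divergence of this bracket then gives the
evolution of $T$.
\end{enumerate}
Together with the first variation of $\lambda$, which we also derive, this is the
whole proof. Only textbook facts are quoted in it.

The formulas we arrive at are known: Propositions \ref{gev} and \ref{Tev} are
\cite[Propositions 6.3, 6.4]{ST2}, Lemma \ref{coord} is
\cite[Proposition 3.3]{ST1}, and Lemma \ref{dstar} can be extracted from
\cite{IP}. Proposition \ref{variation} is due to Oliynyk, Suneeta and Woolgar
\cite{OSW}, and we prove it in the usual way, following Perelman \cite{P}. What
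we believe to be new is the derivation of Propositions \ref{gev} and \ref{Tev}.
Step (1) adapts the classical formula for the Ricci tensor in harmonic
coordinates \cite{DK}; Bochner formulas for the Bismut connection were used for
other purposes by Kopfer and Streets \cite{KoS}. Step (2) is an instance of
Koszul's observation \cite{K} that the divergence is a derivation of the Schouten
bracket; a related description of $P^{2,0}$ by Schouten brackets appears in
\cite{AAG}.

As a by-product we recover the two regularity theorems of \cite{ST2}. Here
$\tau<\infty$, and $\Box=g^{p\bq}\del_p\del_{\bq}$ is the Chern Laplacian of
$g(t)$.

\begin{thm}[{\cite[Theorem 1.2]{ST2}}]\label{ricci}
A solution of \eqref{PCF} on $[0,\tau)$ with
$\int_0^\tau\sup_M|P^{1,1}|\,dt<\infty$ extends smoothly past time $\tau$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{ST2}}]\label{potential}
Let $g(t)$ solve \eqref{PCF} on $[0,\tau)$, fix a Hermitian metric $\tg$, and
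define $\phi$ by
\begin{align*}
(\del_t-\Box)\phi=\tr_g\tg-n,\qquad \phi(0)=0.
\end{align*}
If $\phi$ and $|T|$ are bounded above, then $g(t)$ converges in $C^\infty$ as
$t\to\tau$, and the flow extends smoothly past time $\tau$.
\end{thm}

Stronger criteria are now available \cite{S,JS,GJS}, by means of a torsion
potential and a metric on $T^{1,0}M\oplus\Lambda^{1,0}M$. For the two statements
above we need neither these objects, nor a blowup argument, nor a Calabi
estimate. We use instead the standard estimates for scalar parabolic equations.

The paper is arranged as follows. Sections \ref{s:metric} and \ref{s:torsion}
carry out steps (1) and (2), and section \ref{s:gradient} completes the proof of
Theorem \ref{main}. Theorems \ref{ricci} and \ref{potential} are proved in
section \ref{s:regularity}, on which the earlier sections do not depend.

\section{Evolution of the metric}\label{s:metric}

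In this section we compare \eqref{PCF} with Bochner's formula. The inner product
$\IP{\cdot,\cdot}$ on tensors is extended complex bilinearly, $\N u$ is the
gradient of $u$, and $\Delta=\tr D^2$. We set
\begin{align*}
\HH(X,Y)=\IP{i_XT,i_YT},\qquad \dv_\theta X=\dv X-\theta(X).
\end{align*}

\begin{lemma}\label{lee}
On a Hermitian manifold, every function $u$ satisfies
\begin{align*}
\dv_\theta(J\N u)=0,\qquad \Delta u-Vu=2\,\Box u.
\end{align*}
In holomorphic coordinates,
$\theta_k=\del_k\log\det g-g^{p\bq}\del_pg_{k\bq}$.
\end{lemma}

\begin{proof}
Since the Hessian of $u$ is symmetric, in an orthonormal frame we have
\begin{align*}
\dv(J\N u)=\sum_a(D_{e_a}\gw)(\N u,e_a)=d^*\gw(\N u)=\theta(J\N u).
\end{align*}
In coordinates, $dV$ is a constant multiple of $\det g$ times Lebesgue measure.
So if $W$ is the real vector field with
$W^{\bq}=(\det g)^{-1}\del_p(g^{p\bq}\det g)$, then
\begin{align*}
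\dv\left(g^{p\bq}\del_{\bq}u\,\del_p\right)=\Box u+W^{\bq}\del_{\bq}u.
\end{align*}
Adding and subtracting the conjugate identity gives $\Delta u=2\,\Box u+Wu$ and
$\dv(J\N u)=\IP{W,J\N u}$. Hence $W=V$, and lowering the index gives $\theta_k$.
\end{proof}

Write $\theta=\theta'+\theta''$ for the decomposition into types $(1,0)$ and
$(0,1)$. Then $d^*\gw=\I(\theta'-\theta'')$, and \eqref{PCF} reads
\begin{align}\label{PCFlee}
\dt\gw=\I\left(\delb\theta'-\del\theta''+\del\delb\log\det g\right).
\end{align}
For the rest of the section we fix a point and a time, and make a linear change
of coordinates so that $g_{k\bl}=\delta_{kl}$ there. At this point put
\begin{align*}
a_{ijk}=\del_ig_{j\bk},\qquad
Q_{k\bl}=(a_{kpq}-a_{pkq})(\ba_{lpq}-\ba_{plq}),
\end{align*}
with repeated indices summed. Note that $\del_{\bar i}g_{j\bk}=\ba_{ikj}$.

\begin{lemma}\label{coord}
A solution of \eqref{PCF} satisfies, at the chosen point,
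\begin{align*}
\dt g_{k\bl}=\Box g_{k\bl}-a_{pkq}\ba_{plq}+Q_{k\bl}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{PCFlee} and Lemma \ref{lee},
\begin{align}\label{system}
\dt g_{k\bl}=\del_k\left(g^{p\bq}\del_{\bq}g_{p\bl}\right)
+\del_{\bl}\left(g^{p\bq}\del_pg_{k\bq}\right)
-\del_k\left(g^{p\bq}\del_{\bl}g_{p\bq}\right).
\end{align}
The terms with two derivatives on $g$ add up to $\Box g_{k\bl}$, because
$\del\delb\gw=0$ says that
\begin{align*}
\del_k\del_{\bq}g_{p\bl}+\del_p\del_{\bl}g_{k\bq}-\del_k\del_{\bl}g_{p\bq}
=\del_p\del_{\bq}g_{k\bl}.
\end{align*}
The terms in which $g^{p\bq}$ is differentiated add up to
\begin{equation*}
-a_{kpq}\ba_{plq}-a_{pkq}\ba_{lpq}+a_{kpq}\ba_{lpq}
=Q_{k\bl}-a_{pkq}\ba_{plq}.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{gev}
A solution of \eqref{PCF} satisfies $\del_tg=-B$, where
$B=\Rc-\frac14\HH+\frac12\LL_Vg$.
\end{prop}

\begin{proof}
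Let each of $u,v$ be a local holomorphic or antiholomorphic function. By Lemma
\ref{lee}, $\Delta u=Vu$ and $\Delta v=Vv$, so Bochner's formula becomes
\begin{align*}
\Box\IP{du,dv}=\tfrac12(\Delta-V)\IP{du,dv}
=\IP{D^2u,D^2v}+\left(\Rc+\tfrac12\LL_Vg\right)(\N u,\N v).
\end{align*}
Now $\N du=D^2u-\frac12i_{\N u}T$, and symmetric tensors are orthogonal to skew
ones. Therefore
\begin{align}\label{bochner}
B(\N u,\N v)=\Box\IP{du,dv}-\IP{\N du,\N dv}.
\end{align}

Suppose first that $u$ and $v$ are both holomorphic. Since $\N J=0$, the forms
$du$, $dv$, $\N_Xdu$, $\N_Xdv$ all have type $(1,0)$, and any two such forms pair
to zero. Both terms on the right of \eqref{bochner} vanish. Thus $B$, like
$\del_tg$, is of type $(1,1)$.

Next take $u=\bz^k$ and $v=z^l$. At the chosen point the left side of
\eqref{bochner} is $B_{k\bl}$. The function $\IP{d\bz^k,dz^l}$ is the $(k,l)$
entry of the inverse of the matrix $(g_{k\bl})$, so
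\begin{align}\label{inverse}
\Box\IP{d\bz^k,dz^l}=-\Box g_{k\bl}+a_{pkq}\ba_{plq}+\ba_{pqk}a_{pql}.
\end{align}
The Christoffel symbols of $\N$ are
$\Gamma_{abc}=\frac12(\del_ag_{bc}+\del_bg_{ac}-\del_cg_{ab}+T_{abc})$, and
$T_{pq\bl}=\del_qg_{p\bl}-\del_pg_{q\bl}$. This gives
\begin{align}\label{christoffel}
\Gamma_{pq\bl}=\del_qg_{p\bl},\qquad
\Gamma_{\bp q\bl}=\del_{\bp}g_{q\bl}-\del_{\bl}g_{q\bp},\qquad
\Gamma_{p\bq\bl}=\Gamma_{\bp\bq\bl}=0.
\end{align}
So the nonzero components of $-\N dz^l$ at the point are $a_{qpl}$ and
$\ba_{plq}-\ba_{lpq}$, and
\begin{align*}
\IP{\N d\bz^k,\N dz^l}=\ba_{pqk}a_{pql}+Q_{k\bl}.
\end{align*}
Subtracting this from \eqref{inverse} and comparing with Lemma \ref{coord}, we
obtain $B_{k\bl}=-\del_tg_{k\bl}$.
\end{proof}

\section{Evolution of the torsion}\label{s:torsion}

In this section we use the first identity of Lemma \ref{lee} to compute $d^*T$.
No coordinates are needed.

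\begin{lemma}\label{dstar}
On a Hermitian manifold, $d^*T+i_VT=d\theta(J\cdot,J\cdot)$.
\end{lemma}

\begin{proof}
For a real function $u$ let $X_u=J\N u$, so that $i_{X_u}\gw=-du$. Given $u$ and
$v$, put $w=X_uv$. By Cartan's formulas,
\begin{align*}
i_{[X_u,X_v]}\gw=\LL_{X_u}i_{X_v}\gw-i_{X_v}\LL_{X_u}\gw
=i_{X_w}\gw-d\gw(X_u,X_v,\cdot).
\end{align*}
Evaluating on $JY$ for arbitrary $Y$, we find
\begin{align*}
[X_u,X_v]=X_w-T(\N u,\N v,\cdot)^\sharp.
\end{align*}
We apply $\dv_\theta$ to both sides. Since $\dv[X,Y]=X\dv Y-Y\dv X$ for all
vector fields, Lemma \ref{lee} shows that the left side gives
\begin{align*}
X_u\theta(X_v)-X_v\theta(X_u)-\theta([X_u,X_v])=d\theta(J\N u,J\N v).
\end{align*}
On the right, $\dv_\theta X_w=0$, and the Hessians of $u$ and $v$ drop out
because $T$ is skew. What remains is $(d^*T+i_VT)(\N u,\N v)$.
\end{proof}

\begin{prop}\label{Tev}
A solution of \eqref{PCF} satisfies $\del_tT=-\frac12d\left(d^*T+i_VT\right)$.
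\end{prop}

\begin{proof}
Applying $\I(\del-\delb)$ to \eqref{PCFlee} gives
\begin{align*}
\dt T=\delb\del\theta'+\del\delb\theta''=d\left(\del\theta'+\delb\theta''\right).
\end{align*}
The form $\del\theta'+\delb\theta''$ is the part of $d\theta$ of type
$(2,0)+(0,2)$, namely $\frac12\left(d\theta-d\theta(J\cdot,J\cdot)\right)$. Now
use Lemma \ref{dstar}.
\end{proof}

\section{The gradient property}\label{s:gradient}

Given a metric $g$, a closed three-form $T$ and a vector field $X$, define
\begin{align*}
\EE(X)=-\left(\Rc-\tfrac14\HH+\tfrac12\LL_Xg,\ \ \tfrac12d\left(d^*T+i_XT\right)\right).
\end{align*}
We have shown that pluriclosed flow has velocity $\EE(V)$. The gradient of
$\lambda$ is the same expression for a different vector field.

\begin{prop}\label{variation}
For every metric $g$ and closed three-form $T$, one has $\grad\lambda=\EE(\N f)$.
\end{prop}

\begin{proof}
Writing $\mathcal F$ in terms of $e^{-f/2}$ identifies $\lambda$ with the lowest
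eigenvalue of $-4\Delta+R-\frac1{12}|T|^2$. This eigenvalue is simple, with a
positive eigenfunction, so $\lambda$ and $f$ depend smoothly on $(g,T)$.

Let $(g_s,T_s)$ be a path through $(g,T)$ with velocity $(h,d\beta)$ at $s=0$,
and define $f_s$ by $e^{-f_s}dV_{g_s}=e^{-f}dV_g$. Then
$\lambda(g_s,T_s)\leq\mathcal F(g_s,T_s,f_s)$, with equality at $s=0$, so the two
sides have the same derivative there. The measure is fixed, the derivative of
$f_s$ is $\frac12\tr h$, and
\begin{gather*}
R'=-\IP{h,\Rc}+\dv\dv h-\Delta\tr h,\\
(|\N f|^2)'=-h(\N f,\N f)+\IP{\N f,\N\tr h},\qquad
(|T|^2)'=-3\IP{h,\HH}+2\IP{T,d\beta}.
\end{gather*}
Put $b=d^*T+i_{\N f}T$. Integration by parts against $e^{-f}dV$ replaces
\begin{align*}
\dv\dv h\ \text{ by }\ h(\N f,\N f)-\IP{h,D^2f},\qquad
\Delta\tr h\ \text{ by }\ \IP{\N f,\N\tr h},\qquad
\IP{T,d\beta}\ \text{ by }\ 3\IP{b,\beta}.
\end{align*}
Hence
\begin{align*}
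\lambda'=-\int_M\left(\IP{h,\Rc-\tfrac14\HH+D^2f}+\IP{\beta,\tfrac12b}\right)e^{-f}dV.
\end{align*}
The last of the three replacements also shows that $b$ is orthogonal to all
closed two-forms in $L^2(e^{-f}dV)$, so it is the shortest primitive of $db$.
As $D^2f=\frac12\LL_{\N f}g$, the claim follows from \eqref{metric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $dT=0$ we have $d\,i_XT=\LL_XT$, and so
$\EE(X)=\EE(0)-\frac12\LL_X(g,T)$. By Propositions \ref{gev}, \ref{Tev} and
\ref{variation},
\begin{align*}
\dt\,\psi_t^*(g,T)=\psi_t^*\left(\EE(V)+\tfrac12\LL_{V-\N f}(g,T)\right)
=\psi_t^*\,\EE(\N f)=\psi_t^*\grad\lambda.
\end{align*}
Both $\lambda$ and \eqref{metric} are invariant under diffeomorphisms, so
$\grad\lambda$ commutes with pullback and descends to $\mathcal M$. Finally,
$\psi_t\in\Diff_+(M)$, so $(g,T)$ and $\psi_t^*(g,T)$ trace the same path in
$\mathcal M$.
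\end{proof}

\section{Extension of solutions}\label{s:regularity}

In this section we reduce Theorems \ref{ricci} and \ref{potential} to the
continuity of $g$ at time $\tau$. The reduction uses a classical device for
systems with quadratic growth in the gradient (cf.\ \cite{LSU}): the quadratic
term can be absorbed when the oscillation is small.

\begin{prop}\label{continuous}
Suppose a solution of \eqref{PCF} on $[0,\tau)$ extends to a continuous family of
metrics on $M\times[0,\tau]$. Then it converges in $C^\infty$ as $t\to\tau$, and
the flow extends smoothly past time $\tau$.
\end{prop}

\begin{proof}
Fix $p>2n+2$ and a background metric, with Levi-Civita connection $\tD$. Given
$\epsilon>0$, choose $t_0\in(0,\tau)$ such that $|g(t)-g(t_0)|\leq\epsilon$ for
$t\geq t_0$. Let $u=g(t)-g(t_0)$ for $t\geq t_0$, and $u=0$ for $t\leq t_0$. By
Lemma \ref{coord}, in each of finitely many charts covering $M$,
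\begin{align*}
\left|(\del_t-\Box)u_{k\bl}\right|\leq C|\tD u|^2+C'.
\end{align*}
Here and below $C$ is independent of $\epsilon$ and $t_0$, while $C'$ may depend
on them.

The interior $L^p$ estimate \cite[Chapter VII]{L} bounds the $W^{2,1}_p$ norm of
a function $w$ on a cylinder by the $L^p$ norms of $w$ and $(\del_t-\Box)w$ on a
larger cylinder with the same final time. Its constant depends on the
coefficients only through their ellipticity and modulus of continuity. Taking
norms over $M\times(0,t_1)$ for any $t_1<\tau$, we obtain
\begin{align}\label{Lp}
\|\del_tu\|_p+\|\tD^2u\|_p\leq C\|\tD u\|_{2p}^2+C',
\end{align}
with constants independent of $t_1$. On the other hand, integration by parts on
$M$ gives
\begin{align*}
\int_M|\tD u|^{2p}\leq C\epsilon\int_M|\tD u|^{2p-2}|\tD^2u|,
\end{align*}
and so $\|\tD u\|_{2p}^2\leq C\epsilon\|\tD^2u\|_p$ by H\"older's inequality. For
small $\epsilon$ this term is absorbed in \eqref{Lp}, and therefore
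$u\in W^{2,1}_p(M\times(0,\tau))$. As $p>2n+2$, both $g$ and $\tD g$ are H\"older
continuous up to time $\tau$. Repeated use of the Schauder estimates in
\eqref{system} bounds all derivatives of $g$. The limit $g(\tau)$ is smooth and
pluriclosed, and short time existence \cite{ST1} continues the flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
By \eqref{christoffel} and Lemma \ref{lee}, the connection induced by $\N$ on
$\det T^{1,0}M$ has connection form $A=\del\log\det g-\theta'+\theta''$. Since
$P=\I\,dA$, equation \eqref{PCFlee} says that $\del_t\gw=-P^{1,1}$. Thus
$|\del_t\log g(X,X)|\leq C\sup_M|P^{1,1}|$ for every $X\neq0$. By hypothesis,
$g(t)$ then converges uniformly to a continuous metric, and Proposition
\ref{continuous} applies.
\end{proof}

For Theorem \ref{potential} we use the Schwarz lemma, as in \cite{ST2,S}, and
then a qualitative form of the Evans--Krylov argument of \cite{S}. Because the
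torsion is bounded, that argument can be run on $g$ and $g^{-1}$ directly.

\begin{proof}[Proof of Theorem \ref{potential}]
We first show that $g(t)$ is uniformly equivalent to $\tg$. Lemma \ref{coord}
says that $\del_tg=-S+Q$, where $S=g^{p\bq}\Theta_{p\bq}$ and $\Theta$ is the
Chern curvature of $g$. The bound on $T$ gives $0\leq Q\leq Cg$. A nowhere zero
holomorphic section $s$ of a Hermitian bundle with Chern curvature $\Theta^E$
satisfies
\begin{align*}
\Box\log|s|^2\geq-|s|^{-2}\,\big(g^{p\bq}\Theta^E_{p\bq}s,\,s\big),
\end{align*}
where $(\cdot,\cdot)$ is the Hermitian product. Take for $s$ the identity map
between $(T^{1,0}M,g)$ and $(T^{1,0}M,\tg)$, in either direction, so that $|s|^2$
is $\tr_g\tg$ or $\tr_{\tg}g$. In both cases the term in $S$ from the curvature
cancels the one from $\del_t|s|^2$. The term in $Q$ is bounded, and the curvature
of $\tg$ contributes at most $C\tr_g\tg$. Hence
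\begin{align*}
(\del_t-\Box)\log|s|^2\leq C\tr_g\tg+C,\qquad\text{so}\qquad
(\del_t-\Box)\left(\log|s|^2-C\phi\right)\leq C(n+1).
\end{align*}
As $\phi$ is bounded above, the maximum principle bounds both traces.

It remains to show that $g$ has a limit at each point $(x_0,\tau)$, for then it
extends continuously and Proposition \ref{continuous} applies. In a chart around
$x_0$ let $G=(g_{k\bl})$. Lemma \ref{coord} gives the first of the matrix
inequalities
\begin{align*}
(\del_t-\Box)G\leq C\,\mathrm{Id},\qquad (\del_t-\Box)G^{-1}\leq0.
\end{align*}
The second follows from Proposition \ref{gev} and \eqref{bochner}, which give
$(\del_t-\Box)\IP{d\bar v,dv}=-|\N dv|^2$ for holomorphic $v$. So for each
constant unit vector $\xi$, the functions $\xi^*G\xi+C(\tau-t)$ and
$\xi^*G^{-1}\xi$ are bounded subsolutions of a uniformly parabolic equation.

Let $Z_r=B_r(x_0)\times(\tau-r^2,\tau)$ and
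$Z_r^-=B_r(x_0)\times(\tau-5r^2,\tau-4r^2)$. The weak Harnack inequality of
Krylov and Safonov \cite[Theorem 7.37]{L} provides $\kappa,C>0$, depending only
on $n$ and the ellipticity, such that every nonnegative supersolution $y$ on
$Z_{4r}$ satisfies
\begin{align*}
\Big(\frac1{|Z_r^-|}\int_{Z_r^-}y^\kappa\Big)^{1/\kappa}\leq C\inf_{Z_r}y.
\end{align*}
If $w$ is a bounded subsolution and $y=\sup_{Z_{4r}}w-w$, the right side tends to
zero with $r$. Thus $w$ converges, in normalized measure on $Z_r^-$, to its upper
limit at $(x_0,\tau)$.

By polarization, $G$ converges in this sense to a positive Hermitian matrix
$G_0$, and then $G^{-1}$ converges to $G_0^{-1}$. Consequently, for every $\xi$,
\begin{align*}
\limsup\xi^*G\xi=\xi^*G_0\xi,\qquad \limsup\xi^*G^{-1}\xi=\xi^*G_0^{-1}\xi
\end{align*}
at $(x_0,\tau)$. Any limit point $G_1$ of $G$ at $(x_0,\tau)$ therefore satisfies
both $G_1\leq G_0$ and $G_1^{-1}\leq G_0^{-1}$. This forces $G_1=G_0$.
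\end{proof}

\section{Conclusion}

Formula \eqref{bochner} and Lemma \ref{dstar} hold on every Hermitian manifold.
In deriving the two evolution equations, the pluriclosed condition was used only
once, in Lemma \ref{coord}, to collect three second derivatives into $\Box g$.
The argument also explains why the Lee field appears. By Lemma \ref{lee}, $V$ is
the vector field whose components are the Laplacians of the holomorphic
coordinates. Pluriclosed flow is thus the gradient flow of $\lambda$ written in
the DeTurck gauge which these coordinates define.

\end{document}
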